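\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SMan}{\mathsf{SMan}}
\newcommand{\SAlg}{\mathsf{SAlg}}
\newcommand{\SWA}{\mathsf{SWA}}
\newcommand{\AMan}{\mathcal{A}_0\mathsf{Man}}
\newcommand{\WB}{[[\SWA,\AMan]]}
\newcommand{\nil}[1]{\mathring{#1}}
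\newcommand{\pt}{{(\cdot)}}

\begin{document}

\centerline{\Large\bf A short proof of the Schwarz embedding theorem}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that smooth supermanifolds embed fully and
faithfully into the category of Weil--Berezin functors. The usual
series expansion of a natural transformation is replaced by one
application of the fundamental theorem of calculus.
\end{abstract}

\section{Introduction}

In 1984 Schwarz \cite{Schwarz} and Voronov \cite{Voronov} proposed to
describe a supermanifold $M$ through its points with values in finite
dimensional Grassmann algebras. Balduzzi, Carmeli and Fioresi
\cite{BCF} allowed values in any super Weil algebra $A$, in the spirit
of Weil's near points \cite{Weil}. The $A$-points of $M$ form a
manifold $M_A$ whose tangent spaces are modules over the even part
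$A_0$. The main theorem of their paper \cite[Theorem~4.5]{BCF} says
that the morphisms $M\to N$ correspond bijectively to the families of
smooth maps $M_A\to N_A$ which are natural in $A$ and have $A_0$-linear
differentials.

\medskip

The proofs known to us compute such a family at every $A$-point, in one
of two ways. Voronov's method, followed in \cite{BCF} and adapted to
$\mathbb{Z}_2^n$-manifolds in \cite{BIP}, first classifies all natural
transformations between superdomains by formal series with arbitrary
functions as coefficients. It then turns $A_0$-linearity into a
recursion for these coefficients
\cite[Proposition~3.18 and Lemma~4.7]{BCF}. The second method belongs
to the approach of Molotkov and Sachse \cite{Molotkov,Sachse}, and is
worked out by Alldridge and Laubinger \cite{AL} and by Sch\"utt
\cite{Schuett}. It establishes an exact Taylor expansion over Grassmann
algebras, and uses the multilinearity of the higher derivatives to
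express it through a family of alternating maps, the \emph{skeleton}.
This method also applies in infinite dimensions, which we do not
consider.

\medskip

The purpose of this note is to show that no such computation is needed.
It is enough to treat families of functions $f_A\colon U_A\to A$ on a
superdomain $U$. Evaluating at the coordinates themselves gives a
section of $\cO(U)$. Once this section is subtracted, $f_A$ vanishes
wherever the even coordinates are real. Integration along a segment
then shows that the $A_0$-module $I$ generated by the values of $f_A$
satisfies $I\subseteq\nil{A}_0I$, where $\nil{A}_0$ is the nilpotent
part of $A_0$. Hence $I=0$. This argument uses no series for $f$, no
higher derivatives of $f$ and no auxiliary algebra depending on $A$. It
is the same for Grassmann algebras and for super Weil algebras.

\medskip

Several of the ingredients are known. The section just mentioned
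carries the same data as Molotkov's skeleton. The description of the
structure sheaf by natural functions appears in \cite{Molotkov,Sachse}
and, after the embedding theorem, in \cite[Remark~4.12]{BCF}; here it
comes first. That a function smooth over a local algebra is determined
by its values at real points follows from the explicit formulas for
such functions: see Shurygin \cite{Shurygin} for Weil algebras, and
Yagi \cite{Yagi} and Inoue \cite{Inoue} for Grassmann analytic
continuation. The last step above is the nilpotent case of Nakayama's
lemma. Our contribution is to obtain this uniqueness directly from the
first derivative, and to base the whole proof on it.

\medskip

The plan of the note is the following.

\medskip

In section \ref{sec:basic} we fix the notation and state the textbook
facts we use.

\medskip

In section \ref{sec:points} we put coordinates on the set of
$A$-points. This standard material is needed to state the theorem. We
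include the proofs, so that no result of \cite{BCF} is assumed.

\medskip

In section \ref{sec:embedding} we define the Weil--Berezin functor and
prove the embedding theorem; the essential step is lemma
\ref{lemma:vanishing}. We close with the version for Grassmann
algebras.

\section{Basic notions of supergeometry}\label{sec:basic}

Superalgebras are real, unital and commutative in the graded sense, and
their morphisms preserve the unit and the parity. They form the
category $\SAlg$. We write $\Lambda_q$ for the Grassmann algebra on
$\theta_1,\dots,\theta_q$.

\medskip

A \emph{superdomain} $U$ in $\R^{p|q}$ is an open set
$|U|\subseteq\R^p$, with coordinates $x_1,\dots,x_p$, together with the
sheaf $\Cinf\otimes\Lambda_q$. A section is thus a smooth
$\Lambda_q$-valued function:
\begin{equation}\label{eq:sections}
 \cO(U)=\Cinf(|U|,\Lambda_q),\qquad
 s=\sum_{J\subseteq\{1,\dots,q\}}s_J\,\theta^J ,
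\end{equation}
where $\theta^J$ is the product of the $\theta_j$, $j\in J$, in
increasing order.

A \emph{supermanifold} $M$ of dimension $p|q$ is a Hausdorff, second
countable space $|M|$ with a sheaf of superalgebras $\cO_M$, covered by
open sets, called \emph{charts}, which are identified with superdomains
in $\R^{p|q}$. We put $\cO(M)=\cO_M(|M|)$ and regard open subsets of
$|M|$ as supermanifolds. Dividing by the nilpotent sections makes $|M|$
an ordinary manifold, and gives each section $s$ a real value
$\ev_x(s)$ at each point $x$ of its domain. The stalk $\cO_{M,x}$ is
local, with maximal ideal $\ker\ev_x$. A \emph{morphism}
$\varphi\colon M\to N$ consists of a continuous map $|\varphi|$ and a
morphism of sheaves of superalgebras
$\varphi^*\colon\cO_N\to|\varphi|_*\cO_M$ which is local, that is,
$\ev_x\circ\varphi^*=\ev_{|\varphi|(x)}$ for all $x$. This defines the
category $\SMan$.

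\medskip

We use two standard consequences of the existence of partitions of
unity (see \cite{Kostant,Leites}).
\begin{enumerate}
\item[(a)] For each open neighbourhood $U$ of a point $x$ there is an
even $b\in\cO(M)$, supported in $U$ and equal to $1$ near $x$.
\item[(b)] Each morphism $\cO(M)\to\R$ is $\ev_x$ for exactly one
$x\in|M|$.
\end{enumerate}
For (b), note that such a morphism kills the nilpotents, so it factors
through the quotient $\Cinf(|M|)$ of $\cO(M)$. The statement for
ordinary manifolds is Milnor's exercise \cite[\S~35]{KMS}.

\section{The $A$-points of a supermanifold}\label{sec:points}

The arguments of this section are the usual ones; compare
\cite[\S~35]{KMS} and \cite[\S~3]{BCF}.

\begin{definition}
A \emph{super Weil algebra} is a finite dimensional superalgebra
$A=\R\oplus\nil{A}$, where $\nil{A}=\nil{A}_0\oplus A_1$ is a nilpotent
ideal. These algebras form a full subcategory $\SWA$ of $\SAlg$. The
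set of \emph{$A$-points} of $M$ is
\[
 M_A=\Hom_{\SAlg}(\cO(M),A).
\]
Morphisms $\rho\colon A\to B$ and $\varphi\colon M\to N$ act on
$A$-points by
\[
 \underline{\rho}(x_A)=\rho\circ x_A\in M_B,\qquad
 \varphi_A(x_A)=x_A\circ\varphi^*\in N_A .
\]
\end{definition}

Let $\pr_A\colon A\to\R$ be the projection. By (b) we have $M_\R=|M|$,
and each $x_A\in M_A$ satisfies $\pr_A\circ x_A=\ev_x$ for a unique
$x$. One says that $x_A$ is \emph{near} $x$.

\begin{lemma}\label{lemma:local}
The $A$-points near $x$ are identified with the morphisms
$\cO_{M,x}\to A$.
\end{lemma}

\begin{proof}
By (a) the map $\cO(M)\to\cO_{M,x}$ is onto. If $s$ lies in its kernel,
then $sb=0$ for some $b$ as in (a). For $x_A$ near $x$ the element
$x_A(b)\in1+\nil{A}$ is invertible, so $x_A(s)=0$ and $x_A$ factors
through the stalk. Conversely, a morphism $\cO_{M,x}\to A$ gives a
point near $x$ because the stalk is local.
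\end{proof}

For $U$ open in $|M|$ we may therefore view $U_A$ as the set of points
of $M_A$ near some point of $U$. Each $s\in\cO_M(U)$ defines functions
\[
 \hat{s}_A\colon U_A\to A,\qquad \hat{s}_A(x_A)=x_A(s).
\]
For a morphism $\varphi\colon M\to N$ and a section $s$ of $\cO_N$ we
have
\begin{equation}\label{eq:pullback}
 (\widehat{\varphi^*s})_A=\hat{s}_A\circ\varphi_A .
\end{equation}
For global $s$ this is the definition of $\varphi_A$, and for local $s$
it follows by passing to germs.

\begin{lemma}\label{lemma:coordinates}
Let $U$ be a superdomain in $\R^{p|q}$. Evaluation on the coordinates
$x_i,\theta_j$ is a bijection from $U_A$ onto the open set
\[
 \{(u+n,\xi)\mid u\in|U|,\ n\in(\nil{A}_0)^{\oplus p},\ \xi\in A_1^q\}
 \subseteq A_0^p\times A_1^q .
\]
In these coordinates $\hat{s}_A$ is given by the finite sum
\begin{equation}\label{eq:taylor}
 \hat{s}_A(u+n,\xi)=\sum_{\nu\in\N^p}\sum_{J}
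 \frac{\partial^\nu s_J(u)}{\nu!}\,n^\nu\xi^J .
\end{equation}
\end{lemma}

\begin{proof}
A point $x_A$ near $u$ has coordinates of the form $(u+n,\xi)$. Choose
$r$ with $\nil{A}^{r+1}=0$. The germ of $s_J$ at $u$ differs from its
Taylor polynomial of degree $r$ by an element of
$\langle x_1-u_1,\dots,x_p-u_p\rangle^{r+1}$, and $x_A$ kills this
ideal. This gives \eqref{eq:taylor}, hence injectivity. Conversely, for
any $(u,n,\xi)$ the right side of \eqref{eq:taylor} is obtained by
applying two morphisms to $s$: the Taylor series at $u$, with values in
$\R[[X_1,\dots,X_p]]\otimes\Lambda_q$, and the substitution
$X_i\mapsto n_i$, $\theta_j\mapsto\xi_j$. It thus defines an $A$-point
with coordinates $(u+n,\xi)$.
\end{proof}

In coordinates, $\underline{\rho}$ applies $\rho$ to each entry. We
denote by $e_1,\dots,e_p$ the standard basis of the free $A_0$-module
$A_0^p\times\{0\}$.

\section{The Weil--Berezin functor and the embedding theorem}
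\label{sec:embedding}

We recall the categories used in \cite{BCF} and state the results. The
proofs come afterwards.

\begin{definition}
Let $A_0$ be a finite dimensional commutative algebra. An
\emph{$A_0$-manifold} is a manifold with an atlas, valued in a finite
dimensional $A_0$-module, whose transition maps have $A_0$-linear
differentials. Given an algebra morphism $\rho\colon A_0\to B_0$, a
smooth map $g$ from an $A_0$-manifold to a $B_0$-manifold is
\emph{$\rho$-smooth} if $dg(av)=\rho(a)\,dg(v)$ for all $a\in A_0$ and
all tangent vectors $v$. It is \emph{$A_0$-smooth} if this holds with
$\rho$ the identity. These manifolds and maps, for varying $A_0$ and
$\rho$, form the category $\AMan$.

The objects of $\WB$ are the functors $\SWA\to\AMan$. Its morphisms are
the natural transformations $\alpha$ for which every $\alpha_A$ is
$A_0$-smooth.
\end{definition}

\begin{proposition}\label{prop:structure}
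The coordinates of lemma \ref{lemma:coordinates}, taken over all charts
of $M$, make $M_A$ an $A_0$-manifold. The maps $\hat{s}_A$ and
$\varphi_A$ are $A_0$-smooth, and $\underline{\rho}$ is
$\rho|_{A_0}$-smooth.
\end{proposition}

This is the structure constructed in \cite[Theorem~4.2]{BCF}. The
functor $M_\pt\colon\SWA\to\AMan$, $A\mapsto M_A$, is called the
\emph{Weil--Berezin functor} of $M$. The \emph{Schwarz embedding} is
\[
 \cS\colon\SMan\to\WB,\qquad M\mapsto M_\pt,\quad
 \varphi\mapsto\varphi_\pt .
\]

\begin{theorem}\label{theor:main}
The functor $\cS$ is full and faithful: for all supermanifolds $M$ and
$N$, the map $\varphi\mapsto\varphi_\pt$ is a bijection
\[
 \Hom_{\SMan}(M,N)\longrightarrow\Hom_{\WB}(M_\pt,N_\pt).
\]
\end{theorem}

We shall derive the theorem from the corresponding statement about
functions.

\begin{definition}
A \emph{natural function} on $M$ is a family $f$ of $A_0$-smooth maps
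$f_A\colon M_A\to A$, $A\in\SWA$, such that
$f_B\circ\underline{\rho}=\rho\circ f_A$ for every morphism
$\rho\colon A\to B$. With the pointwise operations and grading, the
natural functions form a superalgebra $\cN(M)$.
\end{definition}

By proposition \ref{prop:structure}, each $s\in\cO(M)$ gives a natural
function $\hat{s}=(\hat{s}_A)$. The map $s\mapsto\hat{s}$ is a morphism
of superalgebras, since each $A$-point is one, and it commutes with
restriction to open sets.

\begin{proposition}\label{prop:functions}
The map $\cO(M)\to\cN(M)$, $s\mapsto\hat{s}$, is an isomorphism.
\end{proposition}

We first check that the objects in these statements are well defined.

\begin{proof}[Proof of proposition \ref{prop:structure}]
On a chart, $\hat{s}_A$ is smooth by \eqref{eq:taylor}. Differentiating
that formula with respect to $u_i$ and to $n_i$ gives
$d\hat{s}_A(ae_i)=a\,(\widehat{\partial_is})_A$, for $a\in\R$ and for
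$a\in\nil{A}_0$ respectively, hence for all $a\in A_0$. As for the odd
variables, each term of \eqref{eq:taylor} is either independent of
$\xi_j$ or $A_0$-linear in it. So $\hat{s}_A$ is $A_0$-smooth.

The components of a change of coordinates on $M_A$ are functions of the
form $\hat{s}_A$. By \eqref{eq:pullback} the same holds locally for the
components of $\varphi_A$. All these maps are therefore $A_0$-smooth.
Finally, $\underline{\rho}$ is locally the linear map
$\rho\times\dots\times\rho$, which is $\rho|_{A_0}$-smooth.
\end{proof}

We come to the essential step. If $U$ is a superdomain in $\R^{p|q}$
and $u\in|U|$, the $\Lambda_q$-point with coordinates
$(u,\theta)=(u_1,\dots,u_p,\theta_1,\dots,\theta_q)$ is the evaluation
$s\mapsto s(u)$ of the $\Lambda_q$-valued functions
\eqref{eq:sections}.

\begin{lemma}\label{lemma:vanishing}
Let $f$ be a natural function on a superdomain $U$ in $\R^{p|q}$. If
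$f_{\Lambda_q}(u,\theta)=0$ for all $u\in|U|$, then $f=0$.
\end{lemma}

\begin{proof}
Fix $A$, and let $I\subseteq A$ be the $A_0$-submodule generated by all
the values of $f_A$. Since $I$ is a linear subspace of a finite
dimensional space, the differential of $f_A$ also takes its values in
$I$.

Let $(u+n,\xi)\in U_A$. The morphism $\Lambda_q\to A$,
$\theta_j\mapsto\xi_j$, carries $(u,\theta)$ to $(u,\xi)$, so
$f_A(u,\xi)=0$ by naturality. The segment $c(t)=(u+tn,\xi)$ lies in
$U_A$ and has velocity $\sum_in_ie_i$. As $df_A$ is $A_0$-linear,
\[
 f_A(u+n,\xi)=\int_0^1\frac{d}{dt}f_A(c(t))\,dt
 =\sum_{i=1}^p n_i\int_0^1(df_A)_{c(t)}(e_i)\,dt\ \in\ \nil{A}_0I .
\]
Thus $I\subseteq\nil{A}_0I$. Iterating this inclusion gives $I=0$,
because $\nil{A}_0$ is nilpotent.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:functions}]
For a superdomain $U$ consider the linear map
\[
 R\colon\cN(U)\to\Cinf(|U|,\Lambda_q)=\cO(U),\qquad
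 (Rf)(u)=f_{\Lambda_q}(u,\theta).
\]
We have $R\hat{s}=s$, and $R$ is injective by lemma
\ref{lemma:vanishing}. Hence $R$ is the inverse of $s\mapsto\hat{s}$.

In general, $f\in\cN(M)$ is therefore given on each chart by a unique
section. These sections agree on the overlaps, which are again charts,
so they glue to a unique $s\in\cO(M)$ with $\hat{s}=f$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theor:main}]
Let $\alpha\colon M_\pt\to N_\pt$ be a morphism in $\WB$, and let $g$
be the smooth map $\alpha_\R\colon|M|\to|N|$. By naturality with
respect to $\pr_A$, the map $\alpha_A$ sends points near $x$ to points
near $g(x)$. So if $V\subseteq|N|$ is open and $s\in\cO_N(V)$, then
$\hat{s}\circ\alpha$ is a natural function on $g^{-1}(V)$. By
proposition \ref{prop:functions} there is a unique
$\varphi^*s\in\cO_M(g^{-1}(V))$ such that
\begin{equation}\label{eq:definition}
 \widehat{\varphi^*s}=\hat{s}\circ\alpha .
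\end{equation}
Both the isomorphism $s\mapsto\hat{s}$ and composition with $\alpha$
respect the superalgebra structure and the restrictions. Hence
$\varphi^*\colon\cO_N\to g_*\cO_M$ is a morphism of sheaves of
superalgebras.

For $A=\R$, eq.\ \eqref{eq:definition} reads
$\ev_x\circ\varphi^*=\ev_{g(x)}$, so $\varphi=(g,\varphi^*)$ is a
morphism $M\to N$. For $V=|N|$ it reads
$x_A\circ\varphi^*=\alpha_A(x_A)$, so $\varphi_\pt=\alpha$. Finally,
any morphism inducing $\alpha$ has underlying map $\alpha_\R=g$, and by
\eqref{eq:pullback} its pullback satisfies \eqref{eq:definition}. It is
therefore equal to $\varphi$.
\end{proof}

\begin{observation}
The $A_0$-linearity of $d\alpha_A$ enters only through the displayed
formula in the proof of lemma \ref{lemma:vanishing}, where it cannot be
omitted. On $\R^{1|0}$ the maps $u+n\mapsto n$ are smooth, commute with
all algebra morphisms and vanish at the real points, but they are not
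all zero.
\end{observation}

We close with the original setting of Schwarz and Voronov, in which $A$
ranges over Grassmann algebras only. In \cite[Proposition~4.13]{BCF}
this case takes a further argument, based on invariance under formal
rotations. Here it is covered by the proof already given.

\begin{corollary}
Let $M$ have dimension $p|q$, and let $\mathsf{C}$ be a full
subcategory of $\SWA$ containing $\R$ and $\Lambda_q$, for instance
that of the finite dimensional Grassmann algebras. Every family of
$A_0$-smooth maps $M_A\to N_A$, natural in $A\in\mathsf{C}$, is induced
by a unique morphism $M\to N$.
\end{corollary}

\begin{proof}
The proofs of lemma \ref{lemma:vanishing}, proposition
\ref{prop:functions} and theorem \ref{theor:main} use naturality only
for morphisms $\Lambda_q\to A$ and $A\to\R$. They remain valid with
$\mathsf{C}$ in place of $\SWA$.
\end{proof}

\begin{thebibliography}{99}

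\bibitem{AL} A. Alldridge, M. Laubinger,
\emph{Infinite-dimensional supermanifolds over arbitrary base fields},
Forum Math. \textbf{24} (2012), 565--608; arXiv:0910.5430.

\bibitem{BCF} L. Balduzzi, C. Carmeli, R. Fioresi,
\emph{The local functors of points of supermanifolds},
Expo. Math. \textbf{28} (2010), 201--217. Statement numbers refer to
arXiv:0908.1872.

\bibitem{BIP} A. J. Bruce, E. Ibarguengoytia, N. Poncin,
\emph{The Schwarz--Voronov embedding of $\mathbb{Z}_2^n$-manifolds},
SIGMA \textbf{16} (2020), 002; arXiv:1906.09834.

\bibitem{Inoue} A. Inoue,
\emph{Definition and characterization of supersmooth functions on
superspace based on Fr\'echet--Grassmann algebra}, arXiv:0910.3831.

\bibitem{KMS} I. Kol\'a\v{r}, P. W. Michor, J. Slov\'ak,
\emph{Natural operations in differential geometry},
Springer, Berlin, 1993.

\bibitem{Kostant} B. Kostant,
\emph{Graded manifolds, graded Lie theory, and prequantization},
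Lecture Notes in Math. \textbf{570}, Springer, Berlin, 1977, 177--306.

\bibitem{Leites} D. A. Leites,
\emph{Introduction to the theory of supermanifolds},
Russian Math. Surveys \textbf{35} (1980), no.~1, 1--64.

\bibitem{Molotkov} V. Molotkov,
\emph{Infinite-dimensional $\mathbb{Z}_2^k$-supermanifolds},
ICTP preprint IC/84/183, 1984.

\bibitem{Sachse} C. Sachse,
\emph{A categorical formulation of superalgebra and supergeometry},
arXiv:0802.4067.

\bibitem{Schuett} J. Sch\"utt,
\emph{Infinite-dimensional supermanifolds via multilinear bundles},
arXiv:1810.05549.

\bibitem{Schwarz} A. S. Schwarz,
\emph{On the definition of superspace},
Theoret. and Math. Phys. \textbf{60} (1984), 657--660.

\bibitem{Shurygin} V. V. Shurygin,
\emph{The structure of smooth mappings over Weil algebras and the
category of manifolds over algebras},
Lobachevskii J. Math. \textbf{5} (1999), 29--55.

\bibitem{Voronov} A. A. Voronov,
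\emph{Mappings of supermanifolds},
Theoret. and Math. Phys. \textbf{60} (1984), 660--664.

\bibitem{Weil} A. Weil,
\emph{Th\'eorie des points proches sur les vari\'et\'es
diff\'erentiables}, G\'eom\'etrie diff\'erentielle (Strasbourg, 1953),
CNRS, Paris, 1953, 111--117.

\bibitem{Yagi} K. Yagi,
\emph{Super differential calculus},
Osaka J. Math. \textbf{25} (1988), 243--257.

\end{thebibliography}

\end{document}
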